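\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\def\C{\mathbb C}\def\R{\mathbb R}\def\N{\mathbb N}
\def\A{\mathcal A}\def\B{\mathcal B}\def\Dom{\mathcal D}
\def\Sing{\mathcal E}\def\Pol{\mathcal P}\def\X{\mathcal X}
\def\Sch{\mathfrak S}\def\nn{\mathfrak n}\def\sg{\mathfrak s}
\def\e{\mathrm e}\def\eps{\varepsilon}\def\vp{\varphi}\def\vt{\vartheta}
\def\ang#1{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diff}{Diff}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{spec}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Trace expansions under polynomial growth]{Trace expansions for elliptic cone operators with resolvents of polynomial growth}
\author{Claude}
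\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the resolvent trace of an arbitrary closed extension of an elliptic cone differential operator has a complete asymptotic expansion in every open sector where the resolvent exists and grows at most polynomially. Nothing is assumed about the domain or the model operator, and ellipticity with parameter turns out to be a consequence. No faster rate of growth can be admitted. For stationary domains satisfying the usual ray conditions we also find the optimal bound for the powers of the logarithm in the expansion.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\in x^{-m}\Diff_b^m(M;E)$, $m>0$, be a $c$-elliptic cone operator on a compact $n$-manifold $M$ with boundary. Let $A_\Dom$ be one of its closed extensions and write $R(\lambda)=(A_\Dom-\lambda)^{-1}$. This paper concerns the behavior of $\Tr(\vp R(\lambda)^\ell)$ as $\lambda\to\infty$ in a sector.

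The most general results we know of are due to Gil, Krainer, and Mendoza. They impose two \emph{ray conditions}: $A$ is $c$-elliptic with parameter in the sector, and the sector is one of minimal growth for the model operator $A_\wedge$ on the domain associated with $\Dom$. These conditions force $\|R(\lambda)\|=O(|\lambda|^{-1})$, see \cite{GKM06}. Assuming them, \cite[Theorem~1.1]{GKM10} gives a complete expansion in powers and logarithms when $\Dom$ is stationary. The sequel \cite{GKM11} covers all domains, with coefficients that are rational in $\log\lambda$ and finitely many $\lambda^{i\mu}$.

We remove both conditions. Let $\Pol$ be the ring of finite linear combinations of the functions $\lambda^{i\mu}\log^k\lambda$ with $\mu\in\R$ and $k\in\N_0$.

\begin{theorem}\label{Main}
Let $A$ be $c$-elliptic, let $\Dom$ be any domain, and let $\Omega$ be an open sector. Suppose that $R(\lambda)$ exists for all large $\lambda\in\Omega$ and is $O(|\lambda|^N)$ there for some $N$. Then there is $q\in\Pol$ such that for all $\vp\in C^\infty(M;\End E)$ and $\ell\in\N$ with $m\ell>n$,
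\begin{equation}\label{Expansion}
\Tr\bigl(\vp R(\lambda)^\ell\bigr)\sim\sum_{j=0}^\infty\frac{p_j(\lambda)}{q(\lambda)^{k_j}}\,\lambda^{\nu_j}\quad\text{as }|\lambda|\to\infty,
\end{equation}
uniformly in closed subsectors of $\Omega$. Here $p_j\in\Pol$, $k_j\in\N_0$, the real numbers $\nu_j$ decrease to $-\infty$, and $|q|$ is bounded away from zero for large $\lambda$ in each closed subsector. For $\vp=1$,
\begin{equation}\label{Leading}
\Tr R(\lambda)^\ell=\sum_{j=0}^{n-1}\alpha_j\lambda^{\frac{n-j}m-\ell}+\alpha_n\lambda^{-\ell}\log\lambda+O(|\lambda|^{-\ell})
\end{equation}
with $\alpha_0,\dots,\alpha_n$ independent of $\Dom$.
\end{theorem}

The meaning of \eqref{Expansion} is that the first $J$ terms leave a remainder $O(|\lambda|^{\nu_J+\eps})$ for every $\eps>0$. Minimal growth in a closed sector persists in a slightly larger one, so the theorem contains the expansion of \cite{GKM11}. It also applies when every point of $\Omega$ is an eigenvalue of the model operator. In that case $\nu_0$ can be arbitrarily large, see Section~\ref{sec:Optimal}.

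One would like to assume only that the resolvent exists. That statement is false, and in fact no weaker bound on the growth suffices.

\begin{theorem}\label{Optimal}
Let $w:[1,\infty)\to[1,\infty)$ satisfy $\varrho^{-N}w(\varrho)\to\infty$ as $\varrho\to\infty$ for every $N$. There are a first order operator $A$ on $[0,1]$, $c$-elliptic with parameter in $\Omega=\{|\arg(-\lambda)|<\pi/4\}$, and a stationary domain with the following properties. The resolvent exists and is $O(w(|\lambda|))$ for large $\lambda\in\Omega$, but $\Tr R(\lambda)^2$ has no expansion of the form \eqref{Expansion}.
\end{theorem}

Theorem~\ref{Main} is deduced from an alternative that holds for every domain and allows spectrum in the sector. We put $\|R(\lambda)\|=\infty$ on the spectrum.

\begin{theorem}\label{Alternative}
Let $A$ be $c$-elliptic with parameter in $\Omega$ and let $\Dom$ be any domain. Exactly one of the following holds.
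\begin{enumerate}[$(i)$]
\item For every $N$, $|\lambda|^{-N}\|R(\lambda)\|\to\infty$ as $\lambda\to\infty$ in closed subsectors of $\Omega$.
\item For every closed subsector $\Lambda$, the number of eigenvalues in $\Lambda\cap\{\varrho\le|\lambda|\le2\varrho\}$, with algebraic multiplicity, stays bounded as $\varrho\to\infty$. For every $\eta>0$, the resolvent is polynomially bounded for large $\lambda$ in
\[\Lambda(\eta)=\{\lambda\in\Lambda:\dist(\lambda,\spec A_\Dom)\ge\eta|\lambda|\},\]
and the conclusions of Theorem~\ref{Main} hold uniformly on this set.
\end{enumerate}
\end{theorem}

Our last result returns to the setting of \cite{GKM10}, where the powers of the logarithm beyond order $n$ are left undetermined for operators with variable coefficients. Let $r-1\ge0$ be the highest power of $\log x$ in the singular functions of $A_\wedge$ (with $r=1$ if there are none), and let $\Sigma$ be the part of the boundary spectrum in the strip $|\Im\sigma|<m/2$.

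\begin{theorem}\label{Logs}
Let $A$ be $c$-elliptic with parameter in $\Omega$, let $\Dom$ be stationary, and let $A_\wedge-\lambda$ be invertible on the associated domain for $\lambda\in\Omega$. Then, for $m\ell>n$,
\[\Tr\bigl(\vp R(\lambda)^\ell\bigr)\sim\sum_{j=0}^\infty\sum_{k=0}^{m_j}\alpha_{jk}\lambda^{\frac{n-j}m-\ell}\log^k\lambda\]
with $m_j=0$ for $j<n$, $m_n\le1$, and
\begin{equation}\label{LogBound}
m_{n+j}\le(2r-1)j\quad\text{for }j\ge1.
\end{equation}
For every $r$ there is an operator for which, with $\vp=1$, this bound is attained for all $j\ge2$. If no two distinct points of $\Sigma$ differ by an element of $i\mathbb Z$, or if $A_\Dom$ is the Friedrichs extension of a semibounded operator, then $m_j\le1$ for all $j$.
\end{theorem}

\medskip
Spectral asymptotics on cones go back to Cheeger \cite{Ch}. Expansions with only first powers of the logarithm were obtained by Br\"uning and Seeley \cite{BS87} for Friedrichs extensions of second order regular singular operators, and by Gil \cite{Gil} and Loya \cite{Lo} for the minimal domain. Lesch \cite{Le} treated scale invariant domains for coefficients independent of $x$. The unusual terms produced by other extensions were found in explicitly solvable cases, see \cite{FMPS,KLP}. For $r=1$ our example for \eqref{LogBound} is a Coulomb potential, whose multiple logarithms were studied by Falomir, Liniado, and Pisani \cite{FLP}. For ordinary differential equations, irregular boundary conditions with a polynomially bounded resolvent are the subject of the classical theory of Stone regular problems \cite{MM}; see also \cite{HKS} for irregular conditions on graphs.

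Our method extends the reduction to the boundary of \cite{GKM06}. There $A-\lambda$ is bordered on one side, which requires $A_\wedge-\lambda$ to be injective on its minimal domain. We border it on both sides, obtaining a Grushin problem in the sense of \cite{SZ}. The borders are dilation analytic vectors as in \cite{AC}; complex dilations also appear in \cite{GKM07,GKM11}. This makes the reduced matrix holomorphic in the whole sector. Its determinant has a complete expansion, and the two cases of Theorem~\ref{Alternative} correspond to whether that expansion vanishes. The use of such a determinant is familiar from the separable case \cite{KLP}.

\medskip
Section~\ref{sec:Prelim} collects the known facts that we use. In Section~\ref{sec:Structure} we decompose the resolvent and derive Theorems~\ref{Main} and~\ref{Alternative} from the expansions of its two components. These expansions are established in Sections~\ref{sec:B} and~\ref{sec:Finite}. The last two sections prove Theorems~\ref{Logs} and~\ref{Optimal}.

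\section{Preliminaries}\label{sec:Prelim}

\subsection*{Cone operators and their domains}
Fix a collar $[0,1)\times Y$ of $Y=\partial M$ and identify $E$ there with the pullback of $E|_Y$. We may take the density and the Hermitian metric to be of product type on the collar. After conjugation by a power of $x$, the reference space is $H=x^{-m/2}L^2_b(M;E)$. On the collar,
\[A=x^{-m}\sum_{k=0}^ma_k(x)(xD_x)^k,\qquad a_k\in C^\infty\bigl([0,1),\Diff^{m-k}(Y;E)\bigr).\]
The operator is \emph{$c$-elliptic} if its $c$-principal symbol is invertible off the zero section. It is \emph{$c$-elliptic with parameter in $\Omega$} if, in addition, this symbol has no eigenvalue in $\Omega$.

Replacing $a_k(x)$ by $a_k(0)$ gives the model operator $A_\wedge$ on $Y^\wedge=[0,\infty)\times Y$, acting in $H_\wedge=x^{-m/2}L^2_b(Y^\wedge;E)$. The operators $\kappa_\varrho u(x,y)=\varrho^{m/2}u(\varrho x,y)$ are unitary on $H_\wedge$, and $\varrho^m\kappa_\varrho A_\wedge\kappa_\varrho^{-1}=A_\wedge$. A cut-off function is an element of $C_c^\infty([0,\infty))$ equal to $1$ near $0$. We write $\chi\prec\chi'$ if $\chi'=1$ near the support of $\chi$.

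We use the following facts from \cite{Le,GM} and \cite[Section~3]{GKM06}. The closed extensions of $A$ correspond to the spaces $\Dom_{\min}\subset\Dom\subset\Dom_{\max}$, and $\Dom_{\max}/\Dom_{\min}$ is finite dimensional. For small $\eps>0$, $\Dom_{\max}$ embeds in $x^{-m/2+\eps}H_b^m$, and
\[\Dom_{\min}=\Dom_{\max}\cap\bigcap_{\eps>0}x^{m/2-\eps}H^m_b .\]
The same holds near $x=0$ for the domains $\Dom_{\wedge,\min}$ and $\Dom_{\wedge,\max}$ of $A_\wedge$. In particular, $\Dom_{\min}$ and $\Dom_{\wedge,\min}$ coincide near $Y$. If $P\in\Diff_b^j(Y^\wedge;E)$, $j\le m$, has coefficients independent of $x$, then
\begin{equation}\label{Apriori}
\|x^{-\gamma}Pu\|_{\{x\le1\}}+\|x^{-j}Pu\|_{\{x\ge1\}}\le C(\|u\|+\|A_\wedge u\|)
\end{equation}
in the norm of $H_\wedge$, with $\gamma=m-\frac12$ on $\Dom_{\wedge,\min}$ and with some $\gamma>0$ on $\Dom_{\wedge,\max}$.

\subsection*{Singular functions}
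We recall the description in \cite[Section~2]{GKM10}. For $\sigma\in\Sigma$, let $\Sing_{\wedge,\sigma}$ be the finite dimensional space of solutions of $A_\wedge e=0$ of the form $x^{i\sigma}c(y,\log x)$, with $c$ smooth in $y$ and polynomial in $\log x$. Put $\Sing_\wedge=\bigoplus_{\sigma\in\Sigma}\Sing_{\wedge,\sigma}$.

A \emph{formal solution} is a series $\sum x^\alpha c_\alpha(y,\log x)$ of such terms, with exponents in finitely many progressions $\alpha_0+\N_0$, that is annihilated by the Taylor series of $A$. Let $\Sing$ be the space of formal solutions with all $\Re\alpha>-m/2$, modulo those with all $\Re\alpha\ge m/2$. Truncating a series beyond $\Re\alpha=m/2$ and multiplying by a cut-off function identifies $\Sing$ with $\Dom_{\max}/\Dom_{\min}$. Likewise $\Sing_\wedge\cong\Dom_{\wedge,\max}/\Dom_{\wedge,\min}$.

There are linear maps $\e_\vt$, $\vt\in\N_0$, with $\e_0=1$, such that for $e\in\Sing_{\wedge,\sigma}$ the function $\e_\vt(e)$ has the single exponent $i\sigma+\vt$ and
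\[\Psi(e)=\sum_{\vt\ge0}\e_\vt(e)\]
is a formal solution. The map $\Psi$ induces an isomorphism $\Sing_\wedge\to\Sing$, whose inverse is called $\theta$. The subspace $D=\theta(\Dom/\Dom_{\min})\subset\Sing_\wedge$ defines the \emph{associated domain} $\Dom_\wedge$ of $A_\wedge$. The domain $\Dom$ is \emph{stationary} if $D$ is $\kappa$-invariant.

\subsection*{Expansions in a sector}
Throughout, $\Omega=\{\varrho e^{i\phi}:\varrho>0,\ \phi_1<\phi<\phi_2\}$ with $\phi_2-\phi_1\le2\pi$, and a branch of $\log\lambda$ is fixed on $\Omega$. The letter $\Lambda$ denotes an arbitrary closed sector with nonempty interior and $\Lambda\setminus0\subset\Omega$. We write
\[\lambda=h^{-m}z,\qquad 0<h\le1,\qquad z\in Z=\Lambda\cap\{\tfrac12\le|z|\le2\}.\]
Estimates in $h$ are always uniform in $z\in Z$.

\begin{lemma}\label{Convert}
Let $f$ be holomorphic for large $\lambda$ in every $\Lambda$. Suppose that
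\[f(h^{-m}z)\sim\sum_\beta h^\beta c_\beta(z,\log h)\quad\text{as }h\to0,\]
where $\Re\beta\to\infty$ and the $c_\beta$ are polynomials in $\log h$ with bounded coefficients. Then $f(\lambda)\sim\sum_\beta\lambda^{-\beta/m}\tilde c_\beta(\log\lambda)$ with polynomials $\tilde c_\beta$ of no higher degree. This expansion may be differentiated term by term.
\end{lemma}
\begin{proof}
Among the terms $h^\beta\log^kh$ with least $\Re\beta$, take one with greatest $k$. Its coefficient is the uniform limit, as $s\to\infty$, of the means of $h^{-\beta}(\log h)^{-k}f(h^{-m}z)$ over $\log h\in[-2s,-s]$. Subtracting it and iterating shows that all coefficients are unique and holomorphic in $z$. By uniqueness, $h^\beta c_\beta(z,\log h)$ depends only on $\lambda$. It has the asserted form on one ray, hence everywhere. Cauchy's estimates in a slightly larger sector give the last claim.
\end{proof}

An expansion $\sum\lambda^{\nu_j}p_j(\lambda)$ with $p_j\in\Pol$ and real $\nu_j\downarrow-\infty$ will be called a \emph{$\Pol$-expansion}. A family of operators is \emph{negligible} if it is rapidly decreasing in trace norm, together with all its derivatives in the spectral parameter.

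\subsection*{Interior parametrices}
Let $P_s$, $s\in[0,1]$, be a smooth family of differential operators of order $m$ on an $n$-manifold, elliptic with parameter in $\Lambda$, and fix a compact set. The standard calculus with parameter \cite{Se,Sh,GS} yields operators $Q_s(\zeta)$, $\zeta\in\Lambda$, whose kernels have compact support as close to the diagonal as we wish. They have the following properties, uniformly in $s$, for $\chi$ and smooth families of endomorphisms $\chi_s$ supported in the given compact set.
\begin{enumerate}
\item[(P1)] The kernels of $\chi(Q_s(\zeta)(P_s-\zeta)-1)$ and $((P_s-\zeta)Q_s(\zeta)-1)\chi$ are smooth and rapidly decreasing in $\zeta$ with all derivatives. For $0\le j\le m$, the operator $Q_s(\zeta):L^2\to H^j$ and its $\zeta$-derivatives are $O(|\zeta|^{j/m-1})$.
\item[(P2)] If $m\ell>n$, then $\partial_\zeta^{\ell-1}Q_s$ is of trace class, and with smooth coefficients $c_k$,
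\[\Tr\bigl(\chi_s(\partial_\zeta^{\ell-1}Q_s)(\tau^{-m}z)\bigr)\sim\sum_{k\ge0}c_k(s,z)\tau^{m\ell-n+k}\quad\text{as }\tau\to0.\]
\end{enumerate}

\section{Structure of the resolvent and proof of the main theorem}\label{sec:Structure}

\subsection*{Ellipticity with parameter}
The condition on the principal symbol is known to be necessary for minimal growth \cite[Section~4]{GKM06}. In an open sector, polynomial growth already implies it.

\begin{proposition}\label{Necessity}
Under the hypotheses of Theorem~\ref{Main}, $A$ is $c$-elliptic with parameter in $\Omega$.
\end{proposition}
\begin{proof}
Suppose that the $c$-symbol has an eigenvalue in $\Omega$. As $\Omega$ is open, this also happens over an interior point of $M$. Choose coordinates $y$ centered there and a covector $\xi$ at which the principal symbol $a$ has an eigenvalue $z\in\Omega$. Write the characteristic polynomial of $a$ as $f(\zeta)=(\zeta-z)^sg(\zeta)$ with $g(z)\ne0$.

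For smooth $b$ supported in the unit ball let $u_h[b]=h^{-n/4}e^{iy\cdot\xi/h}b(y/\sqrt h)$. Then
\[h^mAu_h[b]=u_h[(a+h^{1/2}P_h)b],\]
where $P_h$ is a differential operator with coefficients bounded in $C^\infty$. Since $f(a)=0$, it follows that $\|f(h^mA)^ku_h[b]\|=O(h^{k/2})$ for every $k$. Take $b\ne0$ with values in $\ker(a-z)$ and set $v=g(h^mA)^ku_h[b]$. The amplitude of $v$ tends to $g(z)^kb$. Thus $\|v\|$ is bounded below, while $\|(h^mA-z)^{sk}v\|=O(h^{k/2})$.

Cauchy's estimates give $\|R(\lambda)^j\|=O(|\lambda|^{N+1-j})$ on the ray through $z$. Hence $\|(h^mA_\Dom-z)^{-j}\|=O(h^{-m(N+1)})$ for every $j$. Taking $j=sk$ and $k>2m(N+1)$ gives a contradiction.
\end{proof}

From here to the end of Section~\ref{sec:Finite} we assume only that $A$ is $c$-elliptic with parameter in $\Omega$.

\subsection*{A bordered operator on the model cone}
Let $\ang x$ be smooth and positive, equal to $1$ for $x\le1$ and to $x$ for $x\ge2$. Put $\X=\Dom_{\wedge,\min}$, $\X_N=\ang x^{-N}\X$, and $H_N=\ang x^{-N}H_\wedge$.

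For $z\in\Omega$ the operator $A_\wedge-z:\X\to H_\wedge$ is Fredholm. Indeed, for $\chi\prec\chi'$ in $C_c^\infty(\R_+)$, (P1) gives
\[\|\chi u\|\le C|\zeta|^{-1}\bigl(\|\chi'(A_\wedge-\zeta)u\|+\|\chi'u\|\bigr).\]
Apply this to $\kappa_{2^k}u$ with $\zeta=2^{km}z$ and sum the squares over $k\ge0$. The result is $\|u\|\le C(\|(A_\wedge-z)u\|+\|\ang x^{-1}u\|)$ on $\Dom_{\wedge,\max}$. The map $\ang x^{-1}:\Dom_{\wedge,\max}\to H_\wedge$ is compact by \eqref{Apriori}, and the same argument applies to the formal adjoint.

The functions $e^{-(\log x-s)^2}g(y)$, with $s\in\R$ and $g\in C^\infty(Y;E)$, span a dense subspace of $H_\wedge$. For $f$ in this span, $\kappa_\varrho f$ is an entire function of $\log\varrho$ with values in every $H_N$. Fix $\lambda_0\in\Omega$. By density we can choose in this span $f_1,\dots,f_{d_-}$ forming a basis of a complement of $(A_\wedge-\lambda_0)\X$, and $f'_1,\dots,f'_{d_+}$ such that the functionals $(\cdot,f'_j)$ form a basis of the dual of $\ker(A_\wedge-\lambda_0)|_\X$. With $\varrho=(\lambda/\lambda_0)^{1/m}$, define
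\[K(\lambda)c=\lambda\sum_{j=1}^{d_-}c_j\kappa_\varrho f_j,\qquad L(\lambda)u=\bigl(\lambda\,(u,\kappa_{\bar\varrho}f_j')\bigr)_{j=1}^{d_+}.\]
These families are holomorphic in $\Omega$. On any set $\{x\ge x_0\}$, $x_0>0$, the functions defining them are rapidly decreasing with all derivatives as $\lambda\to\infty$. We refer to this as the \emph{concentration} of $K$ and $L$.

Fix a cut-off function $\omega$ supported in the collar. For small $\delta>0$, let $\tilde a_k(x)=a_k(0)+\omega(x/\delta)(a_k(x)-a_k(0))$, and for $h\in[0,1]$ put
\[A_h=x^{-m}\sum_k\tilde a_k(hx)(xD_x)^k,\qquad
\A_h(z)=\begin{pmatrix}A_h-z&K(z)\\L(z)&0\end{pmatrix}.\]
Thus $A_0=A_\wedge$, $A_1=A$ near $Y$, and $\A_h(z)$ maps $\X\oplus\C^{d_-}$ to $H_\wedge\oplus\C^{d_+}$. For small $\delta$, all $A_h$ are elliptic with parameter in $\Lambda$. If dilations act trivially on $\C^{d_\pm}$, then
\begin{equation}\label{Scaling}
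\A_s(\tau^{-m}z)=\tau^{-m}\kappa_\tau^{-1}\A_{s\tau}(z)\kappa_\tau .
\end{equation}

\begin{lemma}
$\A_0(z)$ is invertible for every $z\in\Omega$.
\end{lemma}
\begin{proof}
The family is holomorphic and Fredholm, and it is invertible at $\lambda_0$ by construction. So the set where it is not invertible is discrete. By \eqref{Scaling} with $s=0$ this set is a union of rays, hence empty.
\end{proof}

Call a family of operators depending on $(h,z)\in[0,1]\times Z$ \emph{tame} if for all $j$ and $N$ there is $N'$ such that it is of class $C^j$ in $h$ as a map $H_{N'}\to H_N$, with bounds uniform in $z$. Finite dimensional summands are allowed. Call it \emph{$\Sch_p$-tame} if this holds in the norm of the Schatten class $\Sch_p$. Products of tame families are tame, and H\"older's inequality applies to the Schatten exponents.

\begin{lemma}\label{Tame}
If $\delta$ is small, then $\A_h(z)$ has a uniformly bounded inverse
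\[\B_h(z)=\begin{pmatrix}B_h(z)&B^+_h(z)\\T_h(z)&T^+_h(z)\end{pmatrix},\qquad(h,z)\in[0,1]\times Z.\]
This family is tame, and $\partial_z^{\ell-1}\B_h(z)$ is $\Sch_1$-tame if $m\ell>n$.
\end{lemma}
\begin{proof}
The coefficients of $\tilde a_k(hx)-a_k(0)$ are $O(\min(x,\delta))$, hence $O(\delta^{1/2}\min(x,1)^{1/2})$. By \eqref{Apriori}, $A_h-A_\wedge:\X\to H_\wedge$ has norm $O(\delta^{1/2})$. A Neumann series gives the inverse.

Next, $\B_h(z):H_N\oplus\C^{d_+}\to\X_N\oplus\C^{d_-}$ is uniformly bounded for every $N\in\N_0$. To see this, let $(u,c)=\B_h(z)(f,g)$ and $w=\ang x^N\ang{\eps x}^{-N}$. Then
\[\A_h(z)(wu,0)=\bigl(w(f-Kc)+[A_h,w]u,\ Lwu\bigr).\]
By \eqref{Apriori}, $\|[A_h,w]u\|\le C\|u\|_{\X_{N-1}}$ uniformly in $\eps\in(0,1)$. Also $|Lwu|\le C\|u\|$. Induction on $N$ and the limit $\eps\to0$ prove the claim.

The derivatives $\partial_h^jA_h:\X_{N+j}\to H_N$ are uniformly bounded, because each $h$-derivative produces one factor $x$. The identity $\B_h-\B_{h'}=-\B_h(\A_h-\A_{h'})\B_{h'}$ therefore shows that for all $j$ and $N$, the family $\B_h$ is $C^j$ as a map $H_{N'}\oplus\C^{d_+}\to\X_N\oplus\C^{d_-}$ with suitable $N'$.

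The inclusion $\X_{N+m+1}\to H_N$ belongs to $\Sch_\ell$ if $m\ell>n$. Indeed, decompose it into pieces supported where $x\sim2^k$, $k\in\mathbb Z$. After rescaling, each piece factors through the embedding $H^m\to L^2$ on a fixed compact set. By \eqref{Apriori} its $\Sch_\ell$-norm is $O(2^{-|k|/2})$. So $\B_h$ is $\Sch_\ell$-tame.

Finally, $\partial_z\B_h=-\B_h(\partial_z\A_h)\B_h$. Here $\partial_z\A_h$ is bounded on each $H_N$, and its derivatives have finite rank. Thus $\partial_z^{\ell-1}\B_h$ is a sum of products that contain either $\ell$ factors $\B_h$ or a factor of finite rank.
\end{proof}

By \eqref{Scaling}, $\B_s(\zeta)$ exists for all $s\in[0,1]$ and $\zeta\in\Lambda$ with $|\zeta|\ge\frac12$, and
\begin{equation}\label{ScalingB}
\B_s(\tau^{-m}z)=\tau^m\kappa_\tau^{-1}\B_{s\tau}(z)\kappa_\tau .
\end{equation}
In particular, $\B_s(\zeta)$ and its $\zeta$-derivatives are $O(|\zeta|^{-1})$ on $H_\wedge\oplus\C^{d_+}$.

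\begin{lemma}\label{Local}
Let $\chi\in C_c^\infty(\R_+)$ and let $Q_s$ be an interior parametrix of $A_s-\zeta$. Then $\chi(B_s(\zeta)-Q_s(\zeta))$ and $\chi B_s^+(\zeta)$ are negligible as maps into every Sobolev space, uniformly in $s\in[0,1]$.
\end{lemma}
\begin{proof}
Apply $\chi Q_s$ to the identities $(A_s-\zeta)B_s=1-KT_s$ and $(A_s-\zeta)B_s^+=-KT_s^+$. Then use (P1) and the concentration of $K$.
\end{proof}

\subsection*{The bordered operator on $M$}
Define
\[\A(\lambda)=\begin{pmatrix}A-\lambda&\omega K(\lambda)\\L(\lambda)\omega&0\end{pmatrix}:\Dom_{\min}\oplus\C^{d_-}\to H\oplus\C^{d_+}.\]
This family is holomorphic and depends neither on $\Dom$ nor on $\Lambda$. Choose cut-off functions $\omega_0\prec\omega_1\prec\omega_2\prec\omega(x/\delta)\prec\omega$, and let $Q(\lambda)$ be an interior parametrix of $A-\lambda$ near the support of $1-\omega_0$.

\begin{proposition}\label{Glue}
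For large $\lambda\in\Lambda$, $\A(\lambda)$ is invertible. Modulo a negligible family, its inverse is
\[\B(\lambda)=\begin{pmatrix}B&B^+\\T&T^+\end{pmatrix}\equiv
\begin{pmatrix}\omega_2B_1\omega_1+Q(1-\omega_1)&\omega_2B_1^+\\T_1\omega_1&T_1^+\end{pmatrix}.\]
\end{proposition}
\begin{proof}
Call the last matrix $\B^\sharp$. Given $(f,g)$, put $(u,c)=\B_1(\lambda)(\omega_1f,g)$ and $v=Q(1-\omega_1)f$. The two components of $(\A\B^\sharp-1)(f,g)$ are
\begin{gather*}
[A,\omega_2]u+(\omega-\omega_2)Kc+((A-\lambda)Q-1)(1-\omega_1)f,\\
L(\omega_2-1)u+L\omega v .
\end{gather*}
The commutator is supported away from $\omega_1$, so its term is negligible by Lemma~\ref{Local}. The other terms are negligible by concentration and (P1). For large $\lambda$, $\A$ thus has a right inverse that differs from $\B^\sharp$ by a negligible family.

Now let $\A(u,c)=0$ and $\|u\|+|c|\le1$. Applying $(1-\omega_0)Q$ to the first equation gives $\|(1-\omega_0)u\|_{H^m}=O(|\lambda|^{-\infty})$. Hence
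\[\A_1(\omega_1u,c)=\bigl((1-\omega_1)Kc+[A,\omega_1]u,\ L(\omega_1-\omega)u\bigr)=O(|\lambda|^{-\infty}).\]
Applying $\B_1$, we find $\|u\|+|c|=O(|\lambda|^{-\infty})$. So $\A$ is injective for large $\lambda$.
\end{proof}

\subsection*{Reduction to the boundary}
We let $\A(\lambda)$ act on $\Dom\oplus\C^{d_-}$ as well. For $w=(g,e)\in\C^{d_+}\oplus D$ there is exactly one pair $(u,c)$ with $\A(\lambda)(u,c)=(0,g)$ and $\theta[u]=e$. We denote it by $(U(\lambda)w,F(\lambda)w)$. If $v\in\Dom$ is any element with $\theta[v]=e$, then
\begin{equation}\label{UF}
(Uw,Fw)=(v,0)+\B(\lambda)\bigl((0,g)-\A(\lambda)(v,0)\bigr).
\end{equation}
So $U$ and $F$ are holomorphic and polynomially bounded. Let $\Delta(\lambda)=\det F(\lambda)$ with respect to fixed bases if $F$ is square, and let $\Delta=0$ otherwise.

\begin{proposition}\label{Structure}
For large $\lambda\in\Lambda$, $A_\Dom-\lambda$ is invertible if and only if $\Delta(\lambda)\ne0$. In that case
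\begin{equation}\label{Resolvent}
R=B-UF^{-1}T,
\end{equation}
and for some $C$ and $N$,
\begin{equation}\label{TwoSided}
\|R\|\le C|\lambda|^N(1+|\Delta|^{-1}),\qquad|\Delta|^{-1}\le C|\lambda|^N(1+\|R\|)^{d_-}.
\end{equation}
With primes denoting derivatives in $\lambda$,
\begin{equation}\label{LogDet}
\Tr(UF^{-1}T)=\Delta'/\Delta+\tr(T\omega K')+\tr(L'\omega B^+).
\end{equation}
\end{proposition}
\begin{proof}
The solutions $(u,c)\in\Dom\oplus\C^{d_-}$ of $(A-\lambda)u+\omega Kc=f$ are the pairs $(Bf+Uw,Tf+Fw)$, each with a unique $w$. Thus the solutions of $(A_\Dom-\lambda)u=f$ correspond to those of $Fw=-Tf$. Since $T\omega K=1$, the map $T$ is onto. This gives the first assertion and \eqref{Resolvent}. Cramer's rule gives the first bound in \eqref{TwoSided}.

For $c\in\C^{d_-}$ and $u=-R\omega Kc$ we have $F^{-1}c=(L\omega u,\theta[u])$. Since $|\theta[u]|\le C(\|u\|+\|Au\|)$, the norm of $F^{-1}$ is at most a power of $|\lambda|$ times $1+\|R\|$. This gives the second bound.

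The class of $Uw$ modulo $\Dom_{\min}$ does not depend on $\lambda$, so $U'w\in\Dom_{\min}$. Differentiating $\A(Uw,Fw)=(0,g)$ and applying the second row of $\B$ yields
\[F'=TU-T\omega K'F-T^+L'\omega U.\]
Multiply by $F^{-1}$ and take traces. The restrictions of $F$ and $U$ to $\C^{d_+}$ are $T^+$ and $B^+$, so $F^{-1}T^+$ is the inclusion of $\C^{d_+}$. Hence \eqref{LogDet} follows.
\end{proof}

\subsection*{Proof of Theorems~\ref{Alternative} and~\ref{Main}}
We use Theorem~\ref{BExpansion} and Proposition~\ref{FExpansion} below. By the latter, $\Delta$ has a $\Pol$-expansion. If this expansion vanishes, then $\Delta$ is rapidly decreasing, and $(i)$ holds by \eqref{TwoSided}.

Suppose it does not vanish, and let $\lambda^\nu q(\lambda)$ be its first nonzero term. Since $R^\ell=\partial_\lambda^{\ell-1}R/(\ell-1)!$, formula \eqref{Resolvent} gives
\begin{equation}\label{TraceSplit}
(\ell-1)!\,\Tr(\vp R^\ell)=\Tr(\vp\,\partial_\lambda^{\ell-1}B)-\partial_\lambda^{\ell-1}\bigl(N_\vp/\Delta\bigr),
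\end{equation}
where $N_\vp=\tr(\operatorname{adj}(F)\,T\vp U)$ has a $\Pol$-expansion. For $\vp=1$ we use \eqref{LogDet} and get
\begin{equation}\label{TraceOne}
\Tr R^\ell=I(\lambda)-\frac{1}{(\ell-1)!}\,\partial_\lambda^{\ell-1}(\Delta'/\Delta).
\end{equation}
Here $I$ is holomorphic, independent of $\Dom$, and has an expansion of the form \eqref{BForm}. Comparing poles in \eqref{TraceOne} shows that the order of a zero of $\Delta$ is the algebraic multiplicity of the corresponding eigenvalue.

Write $q=p\log^k\lambda+(\text{lower powers of }\log\lambda)$ with $p=\sum c_\mu\lambda^{i\mu}\ne0$, and put
\[\Delta^\natural=\lambda^{-\nu}(\log\lambda)^{-k}\Delta=p+o(1).\]
Any sequence $\varrho_j\to\infty$ has a subsequence along which all $\varrho_j^{i\mu}$ converge. Along it, $\Delta^\natural(\varrho_jz)$ and $p(\varrho_jz)$ converge locally uniformly in $\Omega$ to the same function $\sum c_\mu'z^{i\mu}$. This limit is not identically zero, because $|c'_\mu|=|c_\mu|$. Hurwitz's theorem now has two consequences. First, the number of zeros of $\Delta$ in $\varrho Z$ stays bounded as $\varrho\to\infty$. Second, if $\lambda_j\to\infty$ in $\Lambda$ and $p(\lambda_j)\to0$, then along a subsequence $\Delta$ has zeros at distance $o(|\lambda_j|)$ from $\lambda_j$.

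Consequently $|p|$, and with it $|q|$ and $|\Delta^\natural|$, is bounded below for large $\lambda\in\Lambda(\eta)$. By \eqref{TwoSided} the resolvent is polynomially bounded there. Write $\Delta=\lambda^\nu(q+q_1)$, where $q_1$ has a $\Pol$-expansion with negative exponents. The series
\[\Delta^{-1}\sim\lambda^{-\nu}\sum_{j\ge0}(-q_1)^jq^{-j-1}\]
shows that $N_\vp/\Delta$ has an expansion of the form \eqref{Expansion} on $\Lambda(\eta)$.

If $\Lambda'$ is slightly larger than $\Lambda$, then $\Lambda'(\eta/2)$ contains a disc of radius $c|\lambda|$ about each $\lambda\in\Lambda(\eta)$, for some $c>0$. So the expansion may be differentiated, and its form is preserved because $\lambda\partial_\lambda\Pol\subset\Pol$. With \eqref{TraceSplit} and Theorem~\ref{BExpansion}, this proves \eqref{Expansion}. On the same discs $\Delta^\natural$ is bounded above and below. Therefore $\partial_\lambda^{\ell-1}(\Delta'/\Delta)=O(|\lambda|^{-\ell})$, and \eqref{TraceOne} gives \eqref{Leading}.

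Thus $(ii)$ holds. It excludes $(i)$, since the bound on the number of eigenvalues makes $\Lambda(\eta)$ unbounded for small $\eta$. This proves Theorem~\ref{Alternative}.

Under the hypotheses of Theorem~\ref{Main}, Proposition~\ref{Necessity} allows us to apply Theorem~\ref{Alternative}, and $(i)$ is impossible. For small $\eta$, the set $\Lambda(\eta)$ contains all large $\lambda\in\Lambda$. Theorem~\ref{Main} follows.\qed

\section{Asymptotic expansion of the domain independent contribution}\label{sec:B}

The argument in this section is a version of the singular asymptotics of Br\"uning and Seeley \cite{BS85}. Under the ray conditions, the corresponding result is in \cite[Section~4]{GKM10}.

\begin{theorem}\label{BExpansion}
If $m\ell>n$, then $\partial_\lambda^{\ell-1}B(\lambda)$ is of trace class, and
\begin{equation}\label{BForm}
\Tr\bigl(\vp\,\partial_\lambda^{\ell-1}B(\lambda)\bigr)\sim\sum_{j\ge0}\beta_j\lambda^{\frac{n-j}m-\ell}+\sum_{j\ge0}\beta_j'\lambda^{-\frac jm-\ell}\log\lambda .
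\end{equation}
\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{Glue}, Lemma~\ref{Tame}, and (P2). By Lemma~\ref{Convert}, it suffices to find the corresponding expansion in $h$. The term $Q(1-\omega_1)$ is covered by (P2). Put $\tilde\vp=\omega_1\vp$ and $S_h=\partial_z^{\ell-1}B_h(z)$. By \eqref{ScalingB}, the term $\omega_2B_1\omega_1$ contributes $h^{m\ell}\Tr(S_h\tilde\vp(hx))$.

Let $\omega_*$ be a cut-off function equal to $1$ on $[0,1]$, and let $\chi=-x\omega_*'$. Then $1=\omega_*(x)+\int_0^1\chi(\tau x)\,d\tau/\tau$, and $\tilde\vp(hx)\chi(\tau x)=0$ for $\tau\le h$. Hence
\[\Tr\bigl(S_h\tilde\vp(hx)\bigr)=\Tr\bigl(S_h\tilde\vp(hx)\omega_*\bigr)+\int_h^1f(h/\tau,\tau)\frac{d\tau}\tau,\]
where
\[f(s,\tau)=\Tr\bigl(S_{s\tau}\,\tilde\vp(s\tau x)\chi(\tau x)\bigr),\qquad 0\le s\le1,\quad0<\tau\le1.\]
The first summand is smooth in $h\in[0,1]$ because $S_h$ is $\Sch_1$-tame.

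Multiplication by $\chi(\tau x)$ maps $H_0$ to $H_N$ with norm $O(\tau^{-N})$. So tameness also gives
\begin{equation}\label{Crude}
\partial_s^jf(s,\tau)=O(\tau^{-N_j})\quad\text{for some }N_j.
\end{equation}
On the other hand, by \eqref{ScalingB},
\[f(s,\tau)=\tau^{-m\ell}\Tr\bigl((\partial_\zeta^{\ell-1}B_s)(\tau^{-m}z)\,\tilde\vp(sx)\chi(x)\bigr).\]
Lemma~\ref{Local} and (P2) therefore provide smooth functions $c_k(s)$ such that for every $k_0$,
\[g(s,\tau)=f(s,\tau)-\sum_{k<k_0}c_k(s)\tau^{k-n}=O(\tau^{k_0-n})\]
uniformly in $s$.

Fix $J$. By \eqref{Crude}, $\|g(\cdot,\tau)\|_{C^{2J}}=O(\tau^{-N})$ with $N$ independent of $k_0$. The interpolation inequality $\|g\|_{C^J}^2\le C\|g\|_{C^0}\|g\|_{C^{2J}}$ on $[0,1]$ shows that $\|g(\cdot,\tau)\|_{C^J}=O(\tau^{J+1})$ if $k_0$ is large. Taylor's formula in $s$ then gives
\[\int_h^1g(h/\tau,\tau)\frac{d\tau}\tau=\sum_{j<J}\frac{h^j}{j!}\int_0^1\partial_s^jg(0,\tau)\,\tau^{-j-1}d\tau+O(h^J).\]
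The remaining terms are
\[\int_h^1c_k(h/\tau)\tau^{k-n}\frac{d\tau}\tau=h^{k-n}\int_h^1c_k(s)s^{n-k-1}\,ds.\]
By Taylor expansion of $c_k$, each of them is the sum of a multiple of $h^{k-n}$, a smooth function of $h$, and, only if $k\ge n$, a multiple of $h^{k-n}\log h$. As $J$ is arbitrary, the proof is complete.
\end{proof}

\section{Asymptotic expansion of the finite rank contribution}\label{sec:Finite}

We first compute how singular functions scale. Let $\partial_{\log}$ differentiate the coefficients of a series $\sum x^\alpha c_\alpha(y,\log x)$ with respect to $\log x$. It commutes with $x\partial_x$ and with powers of $x$, so it acts on $\Sing$. Through $\Psi$ it becomes a nilpotent map
\[\nn=\nn_0+\nn_1+\nn_2+\dots:\Sing_\wedge\to\Sing_\wedge .\]
Here $\nn_0=\partial_{\log}|_{\Sing_\wedge}$ satisfies $\nn_0^r=0$. The map $\nn_\vt$ sends $\Sing_{\wedge,\sigma}$ to $\Sing_{\wedge,\sigma-i\vt}$, and it is zero on $\Sing_{\wedge,\sigma}$ if $\sigma-i\vt\notin\Sigma$. Let $\sg$ act on $\Sing_{\wedge,\sigma}$ as the scalar $m/2+i\sigma$, and put
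\[t=\log h,\qquad V(h)=h^{\sg}e^{t\nn},\qquad\Psi_h(e)=\sum_{\vt\ge0}h^\vt\e_\vt(e).\]

The dilation $\kappa_h$ acts on formal series as $e^{t\partial_{\log}}$ followed by multiplication of the $x^\alpha$-term by $h^{m/2+\alpha}$. The second operation takes $\Psi(e)$ to $\Psi_h(h^\sg e)$. Consequently,
\begin{equation}\label{PsiScaling}
\Psi(e)=\kappa_h^{-1}\Psi_h(V(h)e)\quad\text{in }\Sing.
\end{equation}

\begin{proposition}\label{FExpansion}
There are linear maps $F_h(z),G_h(z):\C^{d_+}\oplus\Sing_\wedge\to\C^{d_-}$, smooth in $h\in[0,1]$ uniformly in $z\in Z$, such that on $\C^{d_+}\oplus D$,
\begin{equation}\label{FForm}
\begin{aligned}
F(\lambda)&=F_h(z)\bigl(h^m\oplus V(h)\bigr)+O(h^\infty),\\
T(\lambda)\vp U(\lambda)&=h^mG_h(z)\bigl(h^m\oplus V(h)\bigr)+O(h^\infty).
\end{aligned}
\end{equation}
The restriction of $F_0(z)$ to $\C^{d_+}\oplus D$ is invertible if and only if $A_\wedge-z$ is invertible on $\Dom_\wedge$. The entries of $F$ and $T\vp U$ have $\Pol$-expansions, and
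\[\tr(T\omega K')+\tr(L'\omega B^+)\sim\sum_{j\ge0}\gamma_j\lambda^{-1-j/m}.\]
\end{proposition}
\begin{proof}
For $e\in\Sing_\wedge$ let $v_h(e)=\omega\sum_{\vt\le m}h^\vt\e_\vt(e)$. We claim that $A_hv_h(e)$, which has fixed compact support, is smooth in $h\in[0,1]$ with values in $H_\wedge$. This is clear for the part involving $[A_h,\omega]$. In the other part, take $e\in\Sing_{\wedge,\sigma}$ and expand the coefficients of $A_h$ acting on $\e_\vt(e)$ through order $m-\vt$ in $hx$. The Taylor polynomials cancel because $\Psi(e)$ is a formal solution. The remainders are $h^{m+1}x^{i\sigma+1}$ times polynomials in $\log x$ whose coefficients are smooth in $(hx,y)$. This proves the claim.

By Lemma~\ref{Tame}, the expression
\[(U_h,F_h)(g,e)=(v_h(e),0)+\B_h(z)\bigl((0,g)-\A_h(z)(v_h(e),0)\bigr)\]
is smooth in $h$ with values in $H_N\oplus\C^{d_-}$ for every $N$. So is $G_h=T_h(z)\tilde\vp(hx)U_h$ with values in $\C^{d_-}$, where $\tilde\vp=\omega_1\vp$. At $h=0$ the definition of $(U_h,F_h)$ is \eqref{UF} for the model operator. The first step in the proof of Proposition~\ref{Structure} therefore gives the assertion about $F_0$.

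By \eqref{PsiScaling} we may use $v=\kappa_h^{-1}v_h(V(h)e)$ in \eqref{UF}. For small $h$ this function is supported where $\omega_0=1$, and it is polynomially bounded in the graph norm. Proposition~\ref{Glue}, together with \eqref{Scaling} and \eqref{ScalingB}, gives
\[(U,F)(g,e)=(\omega_2\kappa_h^{-1}U_h,F_h)(h^mg,V(h)e)+O(h^\infty)\]
and $T=h^mT_h\kappa_h\omega_1+O(h^\infty)$. This proves \eqref{FForm}.

The entries of $V(h)$ are linear combinations of $h^{m/2+i\sigma}\log^kh$ with $\sigma\in\Sigma$. Hence Lemma~\ref{Convert} gives the $\Pol$-expansions. In the same way, the last sum of traces equals $h^m(\tr(T_hK'(z))+\tr(L'(z)B^+_h))+O(h^\infty)$, and the expression in parentheses is smooth in $h$.
\end{proof}

The proof shows that all frequencies $\mu$ in \eqref{Expansion} belong to the group generated by $\{\Re\sigma/m:\sigma\in\Sigma\}$.

\section{Powers of the logarithm for stationary domains}\label{sec:Logs}

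In this section we prove Theorem~\ref{Logs}.

\subsection*{The upper bounds}
On $\Sing_\wedge$ we have $\kappa_h=h^\sg e^{t\nn_0}$. The maps $\sg$ and $\nn_0$ are the semisimple and nilpotent parts of the generator, so the $\kappa$-invariant space $D$ is invariant under both. Write
\[V(h)=W(h)\kappa_h,\qquad W(h)=h^\sg e^{t\nn}e^{-t\nn_0}h^{-\sg}.\]
Let $\mathcal W$ be the algebra of asymptotic series $\sum_{j\ge0}h^jw_j(t)$ in which $w_j$ is a polynomial of degree at most $(2r-1)j$.

The function $\Phi(t)=e^{t\nn}e^{-t\nn_0}$ solves $\Phi'=\Phi\sum_{\vt\ge1}e^{t\nn_0}\nn_\vt e^{-t\nn_0}$. It is therefore a finite sum of iterated integrals of products of the matrices $e^{t\nn_0}\nn_\vt e^{-t\nn_0}$, each of degree at most $2r-2$ in $t$. A term with $k$ factors has degree at most $(2r-1)k$. Conjugation by $h^\sg$ multiplies it by $h^{\vt_1+\dots+\vt_k}$, and this exponent is at least $k$. Hence $W(h)$ has entries in $\mathcal W$, and its constant term is $1$.

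Let $\tilde F$ and $\tilde G$ be the restrictions of $F_h(1\oplus W)$ and $G_h(1\oplus W)$ to $\C^{d_+}\oplus D$. Their entries lie in $\mathcal W$. The constant term of $\tilde F$ is invertible, by hypothesis and Proposition~\ref{FExpansion}, so $\tilde F^{-1}$ has entries in $\mathcal W$ too. The map $h^m\oplus\kappa_h$ is an automorphism of $\C^{d_+}\oplus D$, polynomially bounded together with its inverse. Thus \eqref{FForm} shows that $F$ is invertible for large $\lambda$ and that
\[N_\vp/\Delta=\tr(F^{-1}T\vp U)=h^m\tr(\tilde F^{-1}\tilde G)+O(h^\infty)\in h^m\mathcal W.\]
Lemma~\ref{Convert}, \eqref{TraceSplit}, and \eqref{BForm} now give the expansion and \eqref{LogBound}.

If $\nn_\vt D\subset D$ for all $\vt\ge1$, then $V(h)$ itself is an automorphism of $D$. The same argument applies with $W$ replaced by $1$. So $N_\vp/\Delta$ contains no logarithms, and $m_j\le1$ for all $j$. This is the case if no two distinct points of $\Sigma$ differ by an element of $i\mathbb Z$, since then $\nn_\vt=0$ for $\vt\ge1$. It is also the case for the Friedrichs extension, because by \cite[Section~8]{GM} its space $D$ satisfies
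\[\bigoplus_{\Im\sigma<0}\Sing_{\wedge,\sigma}\subset D\subset\bigoplus_{\Im\sigma\le0}\Sing_{\wedge,\sigma}.\]

\subsection*{Sharpness}
Let $J$ be the upper triangular nilpotent Jordan block of size $r$. Let $a$ be the matrix whose only nonzero entry is a $1$ in position $(r,1)$. In $L^2(0,1;\C^r)$ consider
\[A=(1+\eps a)^{-1}\Bigl(P+\frac ax\Bigr),\qquad P=-\partial_x^2+\frac{J+J^2}{x^2},\]
where $\eps=0$ if $r=1$, and $\eps>0$ is small otherwise. Passing to the normalized weight merely shifts all exponents, so we do not do it.

At $x=0$ the singular functions of $A_\wedge$ are $x^{-J}v+x^{1+J}v'$ with $v,v'\in\C^r$. Let $D$ be given by $v'=0$ at $x=0$ and by the Dirichlet condition at $x=1$. This domain is stationary. At $x=1$ the model operator has constant coefficients and is invertible near the negative axis, and $W$ is the identity on that part of $D$. We examine the end $x=0$, with $z=\lambda_0=-1$.

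\emph{The model problem.} For $\eps=0$, the decaying solutions of $(P+1)u=0$ are the columns of $u_0=k(x,J)$. Here $k(x,\nu)$ is the multiple of the Bessel function $x^{1/2}K_{\nu+1/2}(x)$ whose expansion at $0$ begins with $x^{-\nu}$. In particular $k(x,0)=e^{-x}$. No nonzero decaying solution lies in the minimal domain, and the same is true for the adjoint. So $P+1$ is injective on its minimal domain and onto on its maximal domain. Both properties persist for $P+1+\eps a$, whose kernel depends continuously on $\eps$. The kernel is spanned by the columns of a matrix
\[u_\eps=x^{-J}+x^{1+J}X_\eps+O(x^{3/2}).\]
The matrix $X_0$ is a function of $J$ with diagonal entries $-1$, so $X_\eps$ is invertible. Hence $A_\wedge+1$ is invertible on $\Dom_\wedge$, and the hypotheses of Theorem~\ref{Logs} hold in a sector about the negative axis. Moreover $d_+=0$, and $F_0(-1)$ vanishes on the pairs $(v,X_\eps v)$. Thus
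\begin{equation}\label{Weyl}
(F_0|_D)^{-1}F_0(0,v')=(-X_\eps^{-1}v',0).
\end{equation}

We claim that $(X_\eps^{-1})_{r1}\ne0$. This is clear if $r=1$. For $r\ge2$, note that $u_0$ commutes with $J$. Integrating $(u_0u_\eps'-u_0'u_\eps)'=\eps u_0au_\eps$ over $(0,\infty)$ gives
\[(1+2J)(X_\eps-X_0)=-\eps\int_0^\infty u_0au_\eps\,dx .\]
If $Y_1$ and $Y_2$ are upper triangular, then $(Y_1XY_2)_{r1}=(Y_1)_{rr}X_{r1}(Y_2)_{11}$ for any $X$. It follows that $(X_\eps-X_0)_{r1}=-\eps/2+o(\eps)$, and then that $(X_\eps^{-1})_{r1}=\eps/2+o(\eps)$.

\emph{The resonance.} The term of exponent $1$ in $\Psi(x^{-J}v)$ is $x\,y(\log x)v$, where the matrix polynomial $y(s)$ satisfies
\[(\partial_s-J)(\partial_s+1+J)y=ae^{-sJ}.\]
The operator $\partial_s+1+J$ preserves the degree of polynomials. The polynomial $\int_0^se^{(s-s')J}ae^{-s'J}ds'$ has degree exactly $2r-1$, because $J^{r-1}aJ^{r-1}\ne0$. So $y$ has degree $2r-1$, and therefore
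\[\nn_0^{r-1}\nn_1\nn_0^{r-1}=\nn^{2r-1}\ne0.\]
As a map $v\mapsto v'$, this is a nonzero multiple of $J^{r-1}$, the matrix unit in position $(1,r)$.

\emph{The top logarithms.} At $x=0$ we have $W=1+h\int_0^te^{s\nn_0}\nn_1e^{-s\nn_0}ds$. Discarding all monomials other than the $h^jt^{(2r-1)j}$ is a homomorphism of $\mathcal W$. It sends $F_h$ to $F_0$, and it sends $W$ to $1+c_0ht^{2r-1}\nn^{2r-1}$ with $c_0\ne0$. By \eqref{Weyl} it sends $\det\tilde F/\det(F_0|_D)$ to $1+c\,ht^{2r-1}$, where $c$ is a nonzero multiple of
\[\tr(X_\eps^{-1}J^{r-1})=(X_\eps^{-1})_{r1}\ne0.\]
Up to a rapidly decreasing error, $\Delta$ is $\det\tilde F$ times a constant and a power of $h$. Hence for $j\ge1$ the coefficient of $h^jt^{(2r-1)j}$ in $\log\Delta$ is $-(-c)^j/j\ne0$. By \eqref{TraceOne}, $\Tr R^\ell$ contains a nonzero multiple of $\lambda^{-j/2-\ell}\log^{(2r-1)j}\lambda$ for every $j\ge2$, since $I(\lambda)$ has only first powers of the logarithm. This completes the proof of Theorem~\ref{Logs}.\qed

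\section{Optimality of the growth condition}\label{sec:Optimal}

For $b\in C^\infty([0,1])$, consider in $L^2(0,1;\C^2)$ the operator
\[A(u,v)=(u',-v'+bu),\qquad\Dom=\{(u,v)\in H^1:v(0)=v(1)=0\}.\]
It is a cone operator with $m=n=1$, $c$-elliptic with parameter in $\{\Re\lambda<0\}$. The domain is stationary, since $\kappa$ acts on $\Sing_\wedge$ by scalars. Every $\lambda$ with $\Re\lambda<0$ is an eigenvalue of the model operator at $x=0$, with eigenfunction $(e^{\lambda x},0)$. So the ray conditions fail.

Put $\hat b(\lambda)=\int_0^1b(x)e^{2\lambda x}dx$. If $\hat b(\lambda)\ne0$, the equation $(A_\Dom-\lambda)(u,v)=(f,g)$ has the unique solution
\begin{gather*}
u=ce^{\lambda x}+u_f,\qquad v=-\int_x^1e^{\lambda(y-x)}(bu-g)(y)\,dy,\\
u_f=\int_0^xe^{\lambda(x-y)}f(y)\,dy,\qquad c=\frac1{\hat b(\lambda)}\int_0^1e^{\lambda y}(g-bu_f)\,dy .
\end{gather*}
Setting $c=0$ gives the resolvent $R_0$ for the conditions $u(0)=v(1)=0$. It is triangular with Volterra operators on the diagonal, so $\Tr R_0^2=0$. The difference $R-R_0$ has rank one, and its trace is $-2\hat b^{-1}\int_0^1ybe^{2\lambda y}dy=-\hat b'/\hat b$. Thus, for large $\lambda$ with $|\arg(-\lambda)|\le\pi/3$,
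\begin{equation}\label{ExampleTrace}
\|R(\lambda)\|\le C|\lambda|^{-1}\bigl(1+|\hat b(\lambda)|^{-1}\bigr),\qquad\Tr R(\lambda)^2=-(\log\hat b)''(\lambda).
\end{equation}

For $b=x^k$ we have $\hat b=k!\,(-2\lambda)^{-k-1}$ up to an exponentially small error. Then $R(\lambda)=O(|\lambda|^k)$, and Theorem~\ref{Main} applies. For $\vp(u,v)=(0,u)$ the formulas above give $\Tr(\vp R^2)\sim\partial_\lambda(-2\lambda)^k/k!$. So $\nu_0$ in \eqref{Expansion} can be arbitrarily large.

\begin{proof}[Proof of Theorem~\ref{Optimal}]
Choose numbers $\varrho_k\ge e^{k^2}$, $k\ge1$, with $\varrho_{k+1}\ge2\varrho_k$ and $w(\varrho)\ge\varrho^k$ for $\varrho\ge\varrho_k$. Let $N(\varrho)$ be the number of $\varrho_k\le\varrho$. Then $N(\varrho)\to\infty$ and $N(\varrho)\le\sqrt{\log\varrho}$. The function
\[\Pi(\lambda)=\prod_{k\ge1}(1-\lambda/\varrho_k)^{-1}\]
is holomorphic and rapidly decreasing in $\{\Re\lambda\le0\}$. By the Paley--Wiener theorem, $\Pi(\lambda)=\int_0^\infty b(x)e^{2\lambda x}dx$ with $b$ smooth and bounded. We use the restriction of this $b$ to $[0,1]$.

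For large $\lambda$,
\[|\Pi(\lambda)|^{-1}\le\prod_k(1+|\lambda|/\varrho_k)\le C|\lambda|^{N(|\lambda|)}.\]
The right side is at most $Cw(|\lambda|)$, and also at most $C\exp(\log^{3/2}|\lambda|)$. Since $\hat b-\Pi=O(e^{2\Re\lambda})$, we get $\hat b=\Pi\,(1+O(e^{-|\lambda|/2}))$ for $|\arg(-\lambda)|\le\pi/3$. By \eqref{ExampleTrace}, $R(\lambda)$ exists for large $\lambda\in\Omega$ and is $O(w(|\lambda|))$. By \eqref{ExampleTrace} and Cauchy's estimates,
\begin{equation}\label{Counting}
-\varrho^2\Tr R(-\varrho)^2=\sum_k\frac{\varrho^2}{(\varrho_k+\varrho)^2}+o(1)=N(\varrho)+O(1).
\end{equation}

Suppose that $\Tr R^2$ had an expansion \eqref{Expansion}. By \eqref{Counting} it would have a first nonzero term $\lambda^\nu p/q_0$ with $p,q_0\in\Pol\setminus0$. Then
\[q_0\Tr R^2=\lambda^\nu p+O(|\lambda|^{\nu-\eps})\quad\text{for some }\eps>0.\]
If $p\in\Pol\setminus0$ has degree $k$ in $\log\lambda$, then $\sup_{s\le s'\le s+1}|p(-e^{s'})|\asymp s^k$ as $s\to\infty$. Indeed, the translates of its top coefficient lie in a fixed finite dimensional space, and their coefficients have constant modulus.

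Take suprema over $\lambda=-e^{s'}$, $s\le s'\le s+1$, and use \eqref{Counting}. We obtain $N(e^s)\asymp e^{(\nu+2)s}s^j$ for some $j\in\mathbb Z$. This is impossible, because $N(e^s)\to\infty$ and $N(e^s)\le\sqrt s$.
\end{proof}

\end{document}
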